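# Large shocks of systems of balance laws are asymptotically stable uniformly in the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a traveling wave of a hyperbolic system of balance laws with one Lax shock of arbitrary strength. Add a viscosity of size $\varepsilon$, which may be nonlinear and degenerate as in the Navier–Stokes equations. We assume that the inviscid wave is spectrally stable with a gap and that the viscous shock layer is spectrally stable. Both conditions are independent of $\varepsilon$. We prove that a viscous traveling wave exists and is nonlinearly asymptotically stable, with basin of attraction, constants and decay rate independent of $\varepsilon$. Consequently the inviscid limit holds uniformly for all $t\ge0$. We verify the hypotheses for every discontinuous hydraulic shock of the Saint-Venant equations with Froude number below 2.

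## 1. Introduction

We study
$$u_t+f(u)_x=g(u)+\varepsilon\,(B(u)u_x)_x,\qquad x\in\mathbb R,\quad u\in\mathcal U\subset\mathbb R^n, \tag{1.1}$$
with smooth coefficients, near a discontinuous traveling wave of the inviscid system. The question is whether the limits $t\to\infty$ and $\varepsilon\to0$ can be controlled together.

### 1.1 Previous results

Blochas and Rodrigues [BR] proved the first asymptotic stability theorem that is uniform in $\varepsilon$. It covers scalar equations, $B=1$ and piecewise constant waves. They describe it as a global-in-time scalar version of the inviscid limit theorems for systems, and they leave even scalar nonlinear viscosity open. Their proof uses Sturm–Liouville theory and a maximum principle.

For systems, the closest results are the following.

- The inviscid limit towards a piecewise smooth shock holds on *bounded* time intervals: [GX] for weak shocks, [R] for strong shocks, and [GMWZ] for physical viscosity.
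- When $g=0$, there are $\varepsilon$-uniform stability estimates, without a uniform decay rate, for small BV data and $B=I$ [BB] and for weak barotropic shocks [KV]. Large viscous shocks are asymptotically stable at *fixed* $\varepsilon$ under an Evans function condition [MZ].
- For detonations, Zumbrun [Z] reduced *spectral* stability at small viscosity to that of the inviscid wave and of the shock layer.
- At $\varepsilon=0$, asymptotic stability is known for spectrally stable Riemann shocks [FR] and for hydraulic shocks [YZ, SYZ, FRYZ]. See [Bä] for damping estimates for general profiles.

To my knowledge, Theorem 1 below is the first $\varepsilon$-uniform nonlinear asymptotic stability theorem for discontinuous waves of systems. It allows large amplitude, nonconstant profiles and physical viscosity.

### 1.2 Hypotheses

Write $A=df$ and $G=dg$. After a change of frame, the inviscid wave $\bar u(x)$ is stationary. It is smooth up to $0$ on each half-line, with traces $u_\pm=\bar u(0\pm)$ and limits $u_{\pm\infty}$. We write $\bar u_x$ for its pointwise derivative and $\partial_x\bar u$ for its distributional derivative.

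We assume that the jump has a viscous layer $U$:
$$B(U)U'=f(U)-f(u_\pm),\qquad U(z)\to u_\pm\ \text{ exponentially, with all derivatives, as } z\to\pm\infty .$$
Let $\mathcal K_{\rm out}$ be the closure of the range of $\bar u$, and let $\mathcal K=\mathcal K_{\rm out}\cup U(\mathbb R)\subset\mathcal U$. The structural hypotheses are the usual ones.

- **(H1)** The range of $B(u)$ is a fixed subspace $E$. There is an entropy whose Hessian $S_0$ is positive definite, with $S_0A$ symmetric and $S_0\xi\cdot B\xi\ge c|B\xi|^2$.
- **(H2)** On $\mathcal K_{\rm out}$, the eigenvalues $a_j$ of $A$ are simple and nonzero, and no eigenvector of $A$ lies in $\ker B$.
- **(H3)** For some sign $\varsigma$, the form $\varsigma S_0A\xi\cdot\xi$ is positive definite on $\ker B$ at each point of $\mathcal K$.

Hypothesis (H3) is void if $B$ is invertible. For fluids it says that mass flows through the wave. Mode $j$ is *incoming* at $x$ if $x\,a_j(\bar u(x))<0$, and *outgoing* otherwise.

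We allow a weight $m(x)=\exp\int_0^x\kappa$. Here $\kappa$ is smooth, vanishes near $0$, is constant near $\pm\infty$, and satisfies $x\kappa\ge0$. The choice $m=1$ is permitted. Put $b(x)=|\bar u(x)-u_{\pm\infty}|$ for $\pm x>0$, and assume $mb\in L^2$. Since $\bar u_x=A^{-1}g(\bar u)$, all derivatives of $\bar u$ are $O(b)$.

**Inviscid spectral stability.** For some $0\le\gamma<\gamma_0$:

- **(I1)** For all real $\xi$, the eigenvalues of $G(u_{\pm\infty})+(\kappa(\pm\infty)-i\xi)A(u_{\pm\infty})$ have real part at most $-\gamma_0$.
- **(I2)** If $\operatorname{Re}\lambda\ge-\gamma$, $mw\in L^2$, $\mu\in\mathbb C$ and $\lambda w+(A(\bar u)w)_x-G(\bar u)w=\mu\,\partial_x\bar u$ in $\mathcal D'(\mathbb R)$, then $w=0$ and $\mu=0$.

The equation in (I2) contains the linearized Rankine–Hugoniot condition, with $\mu$ the perturbation of the shock speed. Thus (I2) says that the only eigenvalue in $\operatorname{Re}\lambda\ge-\gamma$ is the algebraically simple translation eigenvalue.

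**Spectral stability of the layer.** Let $\mathcal TW=\big(A(U)W-B(U)W'-(dB(U)W)U'\big)'$.

- **(V1)** The vector $u_+-u_-$ and the outgoing eigenvectors of $A(u_-)$ and $A(u_+)$ form a basis of $\mathbb R^n$.
- **(V2)** If $0\ne W\in H^1$, $\operatorname{Re}\Lambda\ge0$ and $\Lambda W+\mathcal TW=0$, then $\Lambda=0$ and $W\in\mathbb CU'$.

These are the Lopatinski, spectral and transversality conditions that make up the Evans function criterion of [MZ].

### 1.3 Results

Fix a small $\theta>0$. Throughout,
$$z=x/\varepsilon,\qquad {}'=\varepsilon\partial_x,\qquad \rho=e^{-\theta|z|},\qquad q=1+\rho/\varepsilon .$$
The norm $\|\cdot\|$ is that of $L^2(dx)$. We set $\|w\|_q=\|q^{1/2}w\|$ and $\|w\|_{H^1_\varepsilon}=\|w\|+\|w'\|$. With $\{w\}=|w|+q^{-1}(|w_x|+\varepsilon|w_{xx}|)$, define
$$\|w\|_{Z_2}=\|mq^{1/2}\{w\}\|,\qquad \|w\|_{Z_\infty}=\|\{w\}\|_{L^\infty}.$$
The $Z_\infty$ norm dominates the multiscale Lipschitz norm of [BR].

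Let $\chi_0$ be a smooth cutoff, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. Set
$$u^a(x)=U(z)+\chi_0(z)(\bar u(x)-u_\pm),\qquad \pm x\ge0 .$$
Fix $\phi\in C_c^\infty((-1,1);\mathbb R^n)$ with $\int\phi\cdot U'\,dz=1$, and put $\ell(w)=\int\phi(z)\cdot w\,dz$. The shock position $\psi(t)$ of a solution $u$ is defined by
$$\ell(\tilde u-u^a)=0,\qquad \tilde u(t,x)=u(t,x+\psi(t)).$$

**Theorem 1.** *Assume (H1)–(H3), (I1)–(I2) and (V1)–(V2). There are $\varepsilon_*,\delta_*,C>0$ and $\alpha>\gamma$ such that the following holds for $0<\varepsilon\le\varepsilon_*$.*

**(a) Existence.** *Equation (1.1) has a traveling wave $u_\varepsilon(x-s_\varepsilon t)$ with $\ell(u_\varepsilon-u^a)=0$ and*
$$\|u_\varepsilon-u^a\|_{Z_2\cap Z_\infty}+|s_\varepsilon|\le C\varepsilon .$$

**(b) Uniform stability.** *Let $u(0)=u_\varepsilon+v_0$, with $mv_0\in H^\infty$ and $\ell(v_0)=0$. Suppose that*
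$$\mathcal I:=\|v_0\|_{Z_2}+\|m\,\tilde u_{tt}(0)\|_{H^1_\varepsilon}\le\delta_*,$$
*where $\tilde u_{tt}(0)$ is computed from the equation. Then $u$ is global, and for all $t\ge0$*
$$\|\tilde u(t)-u_\varepsilon\|_{Z_2\cap Z_\infty}+\|\tilde u_t(t)\|_{Z_2}+|\dot\psi(t)-s_\varepsilon|+|\ddot\psi(t)|\le Ce^{-\alpha t}\,\mathcal I .$$

**(c) Size of the basin.** *Let $v_0=0$ on $[-x_0,x_0]$, with $x_0\ge\varepsilon$. Then*
$$\mathcal I\le C(x_0)\big(\|mv_0\|_{H^2}+\varepsilon^3\|mv_0\|_{H^5}\big)$$
*whenever the right side is at most $1$.*

**(d) Inviscid limit for all time.** *Fix $x_0>0$ and $v_0$ vanishing on $[-x_0,x_0]$, with $mv_0\in H^\infty$ and $\|mv_0\|_{H^2}$ small depending on $x_0$. The inviscid system has a global piecewise Lipschitz solution with datum $\bar u+v_0$ and a single shock, located at $\psi^0(t)$. For every $x_1>0$, the solutions from (b) satisfy*
$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\Big(\|\tilde u^\varepsilon(t)-\tilde u^0(t)\|_{L^2(\mathbb R)\cap L^\infty(|x|\ge x_1)}+|\psi^\varepsilon(t)-s_\varepsilon t-\psi^0(t)|\Big)=0 .$$

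Parts (b) and (c) are the two requirements by which [BR] define uniform stability. The bound on $\tilde u_{tt}(0)$ is the viscous counterpart of the compatibility conditions in [FR], which prevent the initial jump from splitting into several waves.

The main application is to the viscous Saint-Venant equations
$$h_t+(h\mathrm v)_x=0,\qquad (h\mathrm v)_t+\Big(h\mathrm v^2+\frac{h^2}{2\mathrm F^2}\Big)_x=h-|\mathrm v|\mathrm v+\varepsilon(h\mathrm v_x)_x. \tag{1.2}$$
For $0<\mathrm F<2$, the discontinuous hydraulic shocks join, after scaling, the height $1$ to a height $\tau^2$ with $\tau>0$ and $\tau(1+\tau)<\mathrm F$ [YZ]. The ratio of the two heights can be arbitrarily large.

**Theorem 2.** *Each of these waves satisfies all hypotheses of Theorem 1, with $\gamma=0$ and $\kappa(\pm\infty)=\pm\kappa_0$ for any sufficiently small $\kappa_0>0$.*

**Corollary 3.** *Theorem 1 applies to the scalar Riemann shocks of [BR] with any smooth viscosity $B(u)>0$, with $m=1$ and any $0\le\gamma<\min|g'(u_\pm)|$.*

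We do not treat characteristic points, several space dimensions, or waves without a spectral gap in some weighted space. For scalar Riemann shocks with $B=1$, the theorem of [BR] remains sharper: it allows nonlocalized $C^1$ data and reaches the endpoint decay rate.

**Method.** We build an energy whose weight on incoming modes grows logarithmically away from the layer. It controls everything except a norm localized in the layer and an $H^{-1}$ norm. These two remainders are estimated by compactness lemmas that do not involve $\varepsilon$. The logarithmic weight acts there as a radiation condition, and it replaces the missing spectral gap of the layer. No Green function is needed.

## 2. Preliminaries

Constants $c,C$ are independent of small $\varepsilon$. We choose $\theta$ so that $4\theta$ is below the decay rate of $U-u_\pm$ and below the dichotomy rate in Lemma 4.

We use the standard local theory under (H1) at fixed $\varepsilon$ [K, S], in which the source and the weight only add lower-order terms. Data with $m(u-u^a)\in H^\infty$ generate a unique smooth solution in that class. It continues as long as $u$ stays in a compact subset of $\mathcal U$ and $u-u^a$ stays bounded in $H^2\cap W^{2,\infty}$. The linearized equations are well posed in $H^k$, with at most exponential growth.

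### Algebra

Write $\xi=\xi^I+\xi^{II}$ with $\xi^I\perp E$ and $\xi^{II}\in E$. If $B\xi=0$, then $S_0(t\xi+\xi_1)\cdot B\xi_1\ge0$ for all real $t$ and all $\xi_1$. Hence $S_0\xi\perp E$. As $B$ has constant rank, for $u$ near $\mathcal K$ and $s$ small we get
$$|S_0\xi\cdot\zeta|\le C|B\xi||\zeta|\quad(\zeta\in E),\qquad \varsigma S_0(A-s)\xi\cdot\xi\ge c|\xi|^2-C|B\xi|^2. \tag{2.1}$$
It follows that the map $\Xi:\xi\mapsto((A-s)\xi)^I+B\xi$ is injective, hence invertible.

Near $\mathcal K_{\rm out}$, let $P_j$ be the eigenprojections of $A$ and put $S_j=S_0P_j=P_j^TS_0P_j$. For symmetric $X$ define the antisymmetric matrix
$$\Theta_u(X)=\sum_{i\ne j}\frac{2P_i^TXP_j}{a_i-a_j}.$$
With $\operatorname{sym}$ denoting the symmetric part, it satisfies
$$X+\operatorname{sym}\big(\Theta_u(X)(A-s)\big)=\sum_jP_j^TXP_j. \tag{2.2}$$

### The stationary operator

Define norms for source terms by
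$$\|F\|_{Y_2}=\|mq^{-1/2}(|F|+|(F^I)'|)\|,\qquad \|F\|_{Y_\infty}=\|q^{-1}(|F|+|(F^I)'|)\|_{L^\infty}.$$
We have $1\le q\le2/\varepsilon$ and $\int(q-1)\,dx=2/\theta$. The Cauchy–Schwarz and Sobolev inequalities therefore give
$$\begin{gathered}\|w\|_{L^\infty}+\|w'\|_{L^\infty}+\|mw\|_{H^1_\varepsilon}\le C\|w\|_{Z_2},\\ \|w\|_{Y_2}\le C\|mw\|_{H^1_\varepsilon},\qquad \|w\|_q^2\le C\|w\|\,\|w\|_{H^1}.\end{gathered} \tag{2.3}$$

For $\mathbf v=(v,s)$ and $u=u^a+v$, put $|\mathbf v|_Z=\|v\|_{Z_2}+|s|$ and
$$\mathcal F(\mathbf v)=(f(u)-su)_x-\varepsilon(B(u)u_x)_x-g(u).$$
The equations for $U$ and $\bar u$, with $|\bar u-u_\pm|\le C\varepsilon|z|$, give $|\mathcal F(0)|+|\mathcal F(0)'|\le C(\rho^2+\varepsilon b)$. Hence
$$\|\mathcal F(0)\|_{Y_2\cap Y_\infty}\le C\varepsilon. \tag{2.4}$$

For $\mathbf w=(w,\mu)$,
$$d\mathcal F(\mathbf v)\mathbf w=((A-s)w)_x-\varepsilon\big(Bw_x+(dB\,w)u_x\big)_x-Gw-\mu u_x,$$
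$$d^2\mathcal F(\mathbf v)(\mathbf w,\mathbf w)=\big(d^2f(w,w)-2\mu w\big)_x-\varepsilon\big(2(dB\,w)w_x+d^2B(w,w)u_x\big)_x-d^2g(w,w).$$
Let $|\mathbf w|_\infty=\|w\|_{L^\infty}+\|w'\|_{L^\infty}+|\mu|$, and suppose $|\mathbf v|_\infty$ is small. The viscous terms lie in $E$, and $|u^a_x|+\varepsilon|u^a_{xx}|\le Cq$. Leibniz' rule gives, for $F=d^2\mathcal F(\mathbf v)(\mathbf w,\mathbf w)$,
$$|F|+|(F^I)'|\le Cq\big(|\mathbf w|_\infty\{w\}+|\mathbf w|_\infty^2\{v\}\big). \tag{2.5}$$
So for $p=2,\infty$, the map $\mathcal F:Z_p\times\mathbb R\to Y_p$ has a uniformly bounded second derivative on a ball of fixed radius.

**Lemma 4.** *Let $L=d\mathcal F(0)$. If $mw\in H^1$, then*
$$\|w\|_{Z_2}\le C(\|L\mathbf w\|_{Y_2}+\|mw\|_q+|\mu|),\qquad \|w\|_{Z_\infty}\le C(\|L\mathbf w\|_{Y_\infty}+\|w\|_{L^\infty}+|\mu|).$$

*Proof.* Evaluate all coefficients at $u^a$. Put
$$y=Bw_x+(dB\,w)u^a_x\in E,\qquad h=L\mathbf w+\mu u^a_x+(G-A_x)w,\qquad h_1=|h|+q|w|.$$
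Then $Aw_x-y'=h$, so
$$w_x=\Xi^{-1}\big(h^I+y-(dB\,w)u^a_x\big),\qquad y'=My+O(h_1),\qquad My:=(A\Xi^{-1}y)^{II}. \tag{2.6}$$

On $\mathcal K_{\rm out}$ the matrix $M$ has no imaginary eigenvalue. Indeed, if $My=iky$ with $k$ real, then $\xi=\Xi^{-1}y$ satisfies $A\xi=ikB\xi$. Pairing with $S_0\bar\xi$ and taking imaginary parts gives $kB\xi=0$. So $A\xi=0$ and $\xi=0$.

Outside a fixed $z$-interval, $M(u^a)$ is therefore uniformly hyperbolic, with a small $z$-derivative. Such a system has an exponential dichotomy whose constants depend only on these bounds [C, Lecture 6]. The dichotomy extends to each half-line. With $k_\varepsilon=\varepsilon^{-1}e^{-4\theta|x|/\varepsilon}$, we get
$$|y|\le Ce^{-4\theta|z|}|y(0)|+C\,k_\varepsilon*h_1 .$$

Let $\Phi$ be the propagator of $M(u^a)$, and let $\varphi\in C_c^\infty(-1,1)$ have integral $1$. Then
$$y(0)=\int\varphi(z)\Phi(0,z)y\,dz+O\Big(\int_{-1}^1h_1\,dz\Big).$$
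Insert $y=\varepsilon^{-1}Bw'+O(q|w|)$ and integrate by parts. This gives $|y(0)|\le C\int_{-1}^1h_1\,dz$, so $|y|\le Ck_\varepsilon*h_1$ everywhere.

Now (2.6) and the derivative of its first identity give
$$|w_x|+\varepsilon|w_{xx}|\le C\big(h_1+k_\varepsilon*h_1+|((L\mathbf w)^I)'|+\varepsilon|\mu||u^a_{xx}|\big).$$
The weights $mq^{-1/2}$ and $q^{-1}$ have logarithmic derivative at most $\theta/\varepsilon$ in absolute value. So convolution with $k_\varepsilon$ is uniformly bounded in both weighted spaces, and the lemma follows. ∎

Combine Lemma 4 with (2.3)–(2.5) and Taylor's formula. If $|\mathbf v|_Z$ is small and $v\in Z_\infty$, the Taylor remainder is at most $C|\mathbf v|_Z\|v\|_{Z_\infty}$ in $Y_\infty$ and can be absorbed. Thus
$$\|v\|_{Z_\infty}\le C\big(\varepsilon+\|\mathcal F(\mathbf v)\|_{Y_\infty}+|\mathbf v|_Z\big). \tag{2.7}$$
Likewise, if $\mathbf v$ and $\hat{\mathbf v}$ are small in both $Z_2\times\mathbb R$ and $Z_\infty\times\mathbb R$, then
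$$\|v-\hat v\|_{Z_\infty}\le C\big(\|\mathcal F(\mathbf v)-\mathcal F(\hat{\mathbf v})\|_{Y_\infty}+|\mathbf v-\hat{\mathbf v}|_Z\big). \tag{2.8}$$

## 3. The uniform linear estimate

Call $\mathbf v(t)$, $0\le t\le T$, a *$\delta$-background* if $(mv,s)$ is Lipschitz in $t$ with values in $H^\infty\times\mathbb R$, and
$$\varepsilon+|\mathbf v|_Z+\|v\|_{Z_\infty}+\|v_t\|_{L^\infty}\le\delta .$$

**Proposition 5.** *There are $\delta,C>0$ and $\alpha>\gamma$, independent of $\varepsilon$ and $T$, with the following property. Let $\mathbf v$ be a $\delta$-background, and let*
$$w_t+d\mathcal F(\mathbf v)(w,\mu)=F,\qquad \ell(w)=0,$$
*with $mw$ and $mF$ bounded on $[0,T]$ in every $H^k$. Then*
$$\sup_{t\le T}e^{2\alpha t}\|mw\|_{H^1_\varepsilon}^2+\int_0^Te^{2\alpha t}\big(\|mw\|_q^2+|\mu|^2\big)dt\le C\|mw(0)\|^2_{H^1_\varepsilon}+C\int_0^Te^{2\alpha t}\|F\|_{Y_2}^2\,dt .$$

### 3.1 Reduction

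Since $\|\mu v_x\|_{Y_2}\le C\delta|\mu|$, we may move the term $\mu v_x$ into $F$ and absorb it at the end. Multiply the equation by $m$, and rename $mw,mF$ as $w,F$. We obtain
$$\varepsilon w_t+(\mathsf Aw)'-(\mathsf Bw'+\mathsf Cw)'=\varepsilon(\mathsf Gw+\mu\mathsf p+F),\qquad \ell(w)=0. \tag{3.1}$$
Here $\mathsf A=A(u)-s$, $\mathsf B=B(u)$, $\mathsf p=mu^a_x$, and
$$\mathsf Cw=(dB(u)w)u'-2\varepsilon\kappa\mathsf Bw\in E,$$
$$\mathsf Gw=\big(G(u)+\kappa\mathsf A+(\kappa\mathsf B)'+\varepsilon\kappa^2\mathsf B\big)w-\kappa(dB(u)w)u'.$$
Put $\bar A=A(\bar u)$ and $\bar G=G(\bar u)+\kappa\bar A$. For $x\neq0$, a $\delta$-background satisfies
$$\begin{gathered}|u-\bar u|+|\mathsf G-\bar G|\le C(\delta+\rho),\qquad |u'-\varepsilon\bar u_x|+|u''|+\varepsilon|u_t|+|\mathsf C'|\le C(\varepsilon\delta+\rho),\\ |\mathsf C|\le C(\varepsilon+\rho),\qquad|\mathsf G'|\le C,\qquad \varepsilon|\mathsf p-m\bar u_x|\le C\rho,\qquad \varepsilon|\mathsf p'|\le C(\rho+\varepsilon^2mb).\end{gathered} \tag{3.2}$$
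The source norm becomes equivalent to
$$\|F\|_Y^2=\int\frac{|\varepsilon F|^2+|\varepsilon (F^I)'|^2}{\varepsilon+\rho}\,dz .$$

Write $\langle z\rangle=1+|z|$. For $\pm z>0$, let $\Pi$ be the sum of the incoming eigenprojections of $A(u_\pm)$. Define
$$\mathcal D=\int\Big(|w'|^2+\frac{|w|^2}{\langle z\rangle^2}\Big)dz,\qquad \mathcal N=\|w\|^2+\mathcal D,$$
$$\mathcal L=\int\rho^{1/2}|w|^2dz,\qquad \mathcal J_R=\int_{-R}^R\frac{|\Pi w|^2}{\langle z\rangle}\,dz .$$
Then $\mathcal L+\|w\|_q^2+\|w'\|_q^2+\|w\|_Y^2\le C\mathcal N$. Apply $\ell$ to (3.1), integrate by parts, and use $\varepsilon\ell(\mathsf p)=1$. This expresses $\mu$ linearly in terms of $w$ and $F$, with
$$|\mu|^2\le C(\mathcal L+\|F\|_Y^2). \tag{3.3}$$

### 3.2 Three lemmas

**Lemma 6 (energy).** *There are $c,C>0$ such that, for every large $R$ and every $\delta\le\delta(R)$, there is a functional $\mathcal E$ with $c\|w\|^2_{H^1_\varepsilon}\le\mathcal E\le C_R\|w\|^2_{H^1_\varepsilon}$ and*
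$$\dot{\mathcal E}+2\gamma\mathcal E+c(\mathcal N+\mathcal J_R)\le C\mathcal L+C_R\big(\|w\|_{H^{-1}}^2+\|F\|_Y^2\big).$$

It is essential that $c$ and $C$ do not depend on $R$. The proof is in Section 4. The next two lemmas control $\mathcal L$ and $\|w\|_{H^{-1}}$.

**Lemma 7 (layer).** *For every $\eta>0$ there are arbitrarily large $R$, and $C>0$, such that*
$$\mathcal L(W)\le\eta\big(\mathcal D(W)+\mathcal J_R(W)+|\mu|^2\big)+C\langle\Lambda\rangle^{-2}\|\Lambda W+\mathcal TW-\mu U'\|^2_{H^{-2}_z(-R,R)}$$
*whenever $\operatorname{Re}\Lambda\ge0$, $\mu\in\mathbb C$, $\mathcal D(W)<\infty$ and $\ell(W)=0$.*

*Proof.* The right side increases with $R$ and $C$. Suppose the inequality fails for $R=C=k$, for every $k$, and normalize $\mathcal L(W_k)=1$. Then $\mathcal D(W_k)+\mathcal J_k(W_k)+|\mu_k|^2\le1/\eta$, and
$$\langle\Lambda_k\rangle^{-1}(\Lambda_kW_k+\mathcal TW_k-\mu_kU')\to0\quad\text{in }\mathcal D'(\mathbb R).$$
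Sets on which $\mathcal D$ is bounded are precompact for $\mathcal L$. So a subsequence converges to some $(W,\mu)$ with
$$\mathcal L(W)=1,\qquad \ell(W)=0,\qquad \mathcal D(W)+\mathcal J_\infty(W)<\infty .$$
If $|\Lambda_k|\to\infty$, the equation gives $W=0$, which is impossible. So we may assume $\Lambda_k\to\Lambda$, and then $\Lambda W+\mathcal TW=\mu U'$.

Suppose $\Lambda\ne0$. Since $\mathcal TU'=0$, the function $\hat W=W-\mu U'/\Lambda$ solves $\Lambda\hat W=-\mathcal T\hat W\in H^{-1}$. As $\hat W'\in L^2$, we get $\hat W\in H^1$. By (V2), $\hat W=0$. Then $\ell(W)=0$ forces $W=0$, a contradiction.

Suppose $\Lambda=0$. Integrating, there is a constant vector $W_0$ with
$$A(U)W-\mu U-W_0=B(U)W'+(dB(U)W)U'\in L^2.$$
Thus $W-W_\pm\in L^2(\mathbb R_\pm)$, where $A(u_\pm)W_\pm=\mu u_\pm+W_0$. The weight $\langle z\rangle^{-1}$ is not integrable, so $\mathcal J_\infty(W)<\infty$ forces both $W_\pm$ to be outgoing. Since
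$$A(u_+)W_+-A(u_-)W_-=\mu(u_+-u_-),$$
(V1) gives $\mu=0$ and $W_\pm=0$. So $W\in H^1$ and $\mathcal TW=0$. By (V2) and $\ell(W)=0$, again $W=0$. ∎

**Lemma 8 (outer region).** *For every $\eta>0$ there is $C>0$ such that*
$$\|w\|_{H^{-1}}^2\le\eta(\|w\|^2+|\mu|^2)+C\langle\lambda\rangle^{-2}\|\lambda w+(\bar Aw)_x-\bar Gw-\mu m\,\partial_x\bar u\|_{H^{-2}}^2$$
*whenever $\operatorname{Re}\lambda\ge-\gamma$, $\mu\in\mathbb C$ and $w\in L^2$.*

*Proof.* Otherwise there are $(w_k,\mu_k)$, bounded in $L^2\times\mathbb C$, with $\|w_k\|_{H^{-1}}=1$ and with residuals that are $o(\langle\lambda_k\rangle)$ in $H^{-2}$. If $|\lambda_k|\to\infty$, then $w_k\to0$ in $H^{-2}$, hence in $H^{-1}$ by interpolation. So we may assume $\lambda_k\to\lambda$. Applying (I2) to $m^{-1}$ times a weak limit shows that $w_k\rightharpoonup0$ and $\mu_k\to0$.

Multiplication by a bounded function that vanishes at infinity is compact from $L^2$ to $H^{-1}$. Let $1=\zeta_++\zeta_-$ be a smooth partition with $\zeta_\pm=1$ near $\pm\infty$. Then
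$$\big(\lambda+\bar A(\pm\infty)\partial_x-\bar G(\pm\infty)\big)(\zeta_\pm w_k)\to0\quad\text{in }H^{-2}.$$
By (I1) and (H2), the symbol of this operator has an inverse of size $O(\langle\xi\rangle^{-1})$. Hence $\zeta_\pm w_k\to0$ in $H^{-1}$, a contradiction. ∎

### 3.3 Proof of Proposition 5

For $t>T$, freeze $\mathbf v$ and set $F=0$. By (3.3), the term $\mu\mathsf p$ is a bounded rank-one perturbation at fixed $\varepsilon$. So $w$ extends to all $t\ge0$, with at most exponential growth.

Let $\beta\le\gamma$. Write $[\,\cdot\,]_\beta=\int_0^\infty e^{2\beta t}(\cdot)\,dt$ and
$$\mathcal X_\beta=[\mathcal N+\mathcal J_R+|\mu|^2]_\beta,\qquad \mathcal S_\beta=\|w(0)\|^2_{H^1_\varepsilon}+[\|F\|_Y^2]_\beta .$$
Assume for now that $\mathcal X_\beta<\infty$. Lemma 6 and (3.3) give
$$\sup_te^{2\beta t}\|w\|^2_{H^1_\varepsilon}+\mathcal X_\beta\le C_0[\mathcal L]_\beta+C_R[\|w\|_{H^{-1}}^2]_\beta+C_R\mathcal S_\beta, \tag{3.4}$$
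with $C_0$ independent of $R$.

**The layer term.** Fix $R$ by Lemma 7 with $\eta=1/(4C_0)$. On $|z|\le R$ we have $|u-U|+|u'-U'|\le C_R\delta$. So (3.1) gives
$$\|\varepsilon(w_t+\gamma w)+\mathcal Tw-\mu U'\|_{H^{-2}_z(-R,R)}\le C_R(\delta\mathcal N^{1/2}+\|F\|_Y).$$
Take the Laplace transform on the line $\operatorname{Re}\lambda=-\beta$. Apply Lemma 7 with $\Lambda=\varepsilon(\lambda+\gamma)$, and use Plancherel's theorem. The initial datum contributes a multiple of
$$\int\langle\Lambda\rangle^{-2}\,d\operatorname{Im}\lambda\ \cdot\ \varepsilon^2\int|w(0)|^2dz\le2\|w(0)\|^2 .$$
Therefore
$$C_0[\mathcal L]_\beta\le(\tfrac14+C_R\delta^2)\mathcal X_\beta+C_R\mathcal S_\beta .$$

**The outer term.** Put $\mathsf k=\mathsf Aw-\mathsf Bw'-\mathsf Cw$ and $\mathsf h=\mathsf Gw+\mu\mathsf p+F$, so that $w_t+\mathsf k_x=\mathsf h$. By (3.2) and (3.3),
$$\|\mathsf k-\bar Aw\|\le C\sqrt{\delta\mathcal N},\qquad \|\mathsf k\|_q+\|q^{-1/2}\mathsf h\|\le C(\mathcal N^{1/2}+\|F\|_Y). \tag{3.5}$$
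Also $\|m(u^a-\bar u)\|\le C\sqrt\varepsilon$, and $\|F\|_{H^{-1}}\le C\|F\|_Y$ by duality from (2.3). Hence
$$\|w_t+(\bar Aw)_x-\bar Gw-\mu m\,\partial_x\bar u\|_{H^{-2}}\le C(\sqrt{\delta\mathcal N}+\|F\|_Y).$$
Lemma 8 and Plancherel's theorem give, for any $\eta'>0$,
$$[\|w\|_{H^{-1}}^2]_\beta\le(\eta'+C_{\eta'}\delta)\mathcal X_\beta+C_{\eta'}\mathcal S_\beta .$$

Choose $\eta'$ small, and then $\delta$ small. Then (3.4) yields
$$\sup_te^{2\beta t}\|w\|^2_{H^1_\varepsilon}+\mathcal X_\beta\le C\mathcal S_\beta\qquad\text{whenever }\beta\le\gamma\text{ and }\mathcal X_\beta<\infty, \tag{3.6}$$
with $C$ independent of $\beta$.

**Removing the finiteness assumption.** Apply (3.6) to $\hat w=e^{\sigma\min(t,t_1)}w$. It solves (3.1), with $\mu$ and $F$ multiplied by the same factor and with the extra source $\sigma1_{t<t_1}\hat w$. Since $\|\hat w\|_Y^2\le C\mathcal N(\hat w)$, this source is absorbed for $0<\sigma\le\sigma_0$, where $\sigma_0$ is independent of $\beta$ and $\varepsilon$.

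Letting $t_1\to\infty$ gives the estimate, and in particular finiteness, at the exponent $\beta+\sigma$. Finiteness holds for very negative $\beta$, so finitely many steps reach $\beta=\gamma$. One more step proves the proposition with $\alpha=\gamma+\sigma_0$. ∎

## 4. Proof of the energy lemma

We use Goodman's weights [G] and Kawashima's compensator [K], as combined in [MZ]. We also use an $L^2$-level version of the high-frequency normal form of [FR]. The new ingredient is the weight
$$\omega(z)=1+\nu\log\langle\min(|z|,R)\rangle,\qquad 0<\nu\le1 .$$
It satisfies $|\omega'|\le\nu\langle z\rangle^{-1}$, $\omega|\omega'|\le\nu$ and $\omega^2\rho\le C\rho^{1/2}$. Put
$$\mathcal P=\int\omega^2\big(|\mathsf Bw''|^2+\rho|w'|^2\big)dz .$$

Until Step 4, the constants $c,C$ are independent of both $R$ and $\nu$. We call a term *negligible*, and write it $\mathfrak n$, if for every $\eta>0$ it is bounded by
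$$\eta(\mathcal N+\mathcal P)+C_{R,\eta}(\|w\|_{H^{-1}}^2+\|F\|_Y^2)\qquad\text{once }\delta\le\delta(R,\eta).$$
Examples are $C_R\delta\mathcal N$, $C_R(\mathcal N+\mathcal P)^{1/2}\|F\|_Y$, and $C_R\,\varepsilon\int|w||w'|\,dz\le C_R\sqrt\varepsilon\,\mathcal N$.

### Step 1. The derivative

The function $V=w'$ satisfies
$$\varepsilon V_t+\mathsf AV'-(\mathsf BV'+\mathsf Y)'=\mathsf R_1,$$
where
$$\mathsf Y=(\mathsf B'+\mathsf C)V+\mathsf C'w+\varepsilon F^{II}\in E,\qquad \mathsf R_1=-2\mathsf A'V-\mathsf A''w+\varepsilon(\mathsf Gw+\mu\mathsf p+F^I)'.$$
For $k_0\ge1$, set $\Omega=\omega^2\exp(-\varsigma k_0\int_0^z\rho)$ and $\mathcal E_1=\int\Omega\,S_0(u)V\cdot V\,dx$. Then
$$\dot{\mathcal E}_1=\int\Big(\big[(\Omega S_0\mathsf A)'+\varepsilon\Omega\,\partial_tS_0\big]V\cdot V-2(\Omega S_0V)'\cdot(\mathsf BV'+\mathsf Y)+2\Omega S_0V\cdot\mathsf R_1\Big)dz .$$
By (H1), (2.1) and Young's inequality, the integrand is at most $\Omega$ times
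$$-c|\mathsf BV'|^2-ck_0\rho|V|^2+Ck_0^2\rho|\mathsf BV|^2+C\Big(\varepsilon+\rho+\frac{|\omega'|}\omega\Big)|V|^2+C|\mathsf Y|^2+C|V||\mathsf R_1|,$$
with constants independent of $k_0$. By (3.2),
$$\begin{aligned}|\mathsf Y|^2+|V||\mathsf R_1|\le{}& C\rho(|V|^2+|w|^2+|\mu|^2)\\&+C\Big(\varepsilon|V|(|V|+|w|+mb|\mu|)+\varepsilon^2|w|^2+\frac{|\varepsilon F|^2+|\varepsilon(F^I)'|^2}{\varepsilon+\rho}\Big).\end{aligned}$$
The second line contributes a negligible term.

Fix $k_0$ large enough to absorb all the terms $C\rho|V|^2$. Then $\Omega$ is comparable to $\omega^2$. One integration by parts gives $\int\omega^2\rho|\mathsf Bw'|^2dz\le C(\mathcal P\mathcal L)^{1/2}$. Using also (3.3), we obtain
$$\dot{\mathcal E}_1+c\mathcal P\le C\nu\mathcal D+C\mathcal L+\mathfrak n. \tag{4.1}$$

### Step 2. The weighted symmetrizer

Along $\bar u$, take right and left eigenvectors $r_j,l_j$ with $l_jr_j=1$ and $S_j=l_j^Tl_j$. Put
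$$e_j=\partial_x(a_jS_j)\,r_j\cdot r_j+2l_j(\bar G-\bar A_x)r_j,\qquad x\ne0 .$$
At $\pm\infty$, the eigenvalues in (I1) are $-i\xi a_j+l_j\bar Gr_j+O(1/|\xi|)$. So $e_j(\pm\infty)\le-2\gamma_0$.

Fix $\gamma<\gamma_1<\gamma_0$ and define
$$\sigma_j(x)=\exp\Big(-\int_0^x\frac{(e_j+2\gamma_1)_+}{a_j}\Big).$$
These functions are $W^{2,\infty}$ on each half-line, are constant near $\pm\infty$, and satisfy $a_j\partial_x\sigma_j+e_j\sigma_j\le-2\gamma_1\sigma_j$.

Let $\omega_j=\omega$ for incoming modes and $\omega_j=1$ for outgoing modes. Set
$$\bar S=\sum_j\omega_j\sigma_jS_j(\bar u),\qquad X=\sum_j\omega_j\,\partial_x\big(\sigma_j(a_jS_j)(\bar u)\big)+2\operatorname{sym}\big(\bar S(\bar G-\bar A_x)\big).$$
For $k\neq j$ we have $(\partial_xS_k)r_j\cdot r_j=0$. Thus $Xr_j\cdot r_j=\omega_j(a_j\partial_x\sigma_j+e_j\sigma_j)$, and
$$\sum_jP_j^TXP_j\le-2\gamma_1\bar S. \tag{4.2}$$

Choose $R_0$, independent of $R$, such that for $|z|\ge R_0$ and small $\delta$ the state $u$ is close to $\bar u$. Precisely, we ask that (H2) hold uniformly at $u$, and that $a_j(u)-s$ stay away from $0$ with the sign of $a_j(\bar u)$. Let $\chi(z)$ be a smooth cutoff, equal to $0$ for $|z|\le R_0$ and to $1$ for $|z|\ge R_0+1$. Define
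$$S=(1-\chi)S_0(u)+\chi\sum_j\omega_j\sigma_jS_j(u),\qquad K=\chi\,\Theta_u(\operatorname{sym}S\mathsf B),$$
$$\mathcal E_0=\int(Sw\cdot w+Kw\cdot w')\,dx .$$
Then $S\ge c$, the matrix $S\mathsf A$ is symmetric, and
$$|S|+|K|\le C\omega,\qquad |S'|+|K'|\le C\big(|\omega'|+\omega(\varepsilon+\rho)\big),\qquad |S_t|+|K_t|\le C\omega\delta .$$

Write (3.1) as $\varepsilon w_t=-\mathsf Aw'+\mathsf Bw''+\mathsf R_0$. By (3.2),
$$\mathsf R_0=\varepsilon(\bar G-\bar A_x)w+\varepsilon\mu m\bar u_x+\varepsilon F+O\big((\varepsilon+\rho)|w'|+(\varepsilon\delta+\rho)|w|+\rho|\mu|\big).$$
Integration by parts and the antisymmetry of $K$ give $\dot{\mathcal E}_0=I_1+I_2+I_3$, where
$$\begin{aligned}I_1&=-2\int(S\mathsf B+K\mathsf A)w'\cdot w'\,dz,\\ I_2&=\int\Big(\big[(S\mathsf A)'+\varepsilon S_t\big]w\cdot w+2Sw\cdot\mathsf R_0\Big)dz,\\ I_3&=\int\Big(\varepsilon K_tw\cdot w'-2(S\mathsf B)'w'\cdot w-2Kw'\cdot(\mathsf Bw''+\mathsf R_0)-K'w\cdot\varepsilon w_t\Big)dz .\end{aligned}$$

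*The term $I_1$.* Where $\chi=1$, (2.2), (H1) and (H2) give
$$(S\mathsf B+K\mathsf A)\xi\cdot\xi=\sum_j\omega_j\sigma_j\,S_0P_j\xi\cdot\mathsf BP_j\xi\ge c|\xi|^2 .$$
The remaining region contributes at most $C\mathcal P$. Hardy's inequality gives $\mathcal D\le C\int|w'|^2dz+C\mathcal L$. Hence
$$I_1\le-c\mathcal D+C(\mathcal P+\mathcal L).$$

*The term $I_3$.* In $L^2(dz)$ we have
$$\big\|(|K'|+|(S\mathsf B)'|+\varepsilon|K_t|)\,w\big\|_{L^2_z}\le C\nu\mathcal D^{1/2}+C\mathcal L^{1/2}+C_R\sqrt\varepsilon\,\|w\|,$$
$$\|\omega(\mathsf Bw''+\mathsf R_0)\|_{L^2_z}\le C(\mathcal P+\mathcal L)^{1/2}+C_R(\sqrt{\varepsilon\mathcal N}+\|F\|_Y).$$
Therefore
$$|I_3|\le C\nu\mathcal D+C\mathcal D^{1/2}(\mathcal P+\mathcal L)^{1/2}+C(\mathcal P+\mathcal L)+\mathfrak n .$$

*The term $I_2$.* Where $\chi=1$, the part of $(S\mathsf A)'$ containing $\omega'$ is
$$\sum_{j\text{ incoming}}\omega'\sigma_j(a_j(u)-s)S_j(u).$$
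For incoming modes, $\omega'(a_j(u)-s)\le-c\nu\langle z\rangle^{-1}1_{|z|\le R}$. On $|z|\le R$, the incoming projection at $u$ differs from $\Pi$ by $O(\delta+\varepsilon R+\rho)$. So this part contributes at most $-c\nu\mathcal J_R+C\mathcal L+\mathfrak n$.

In the other terms quadratic in $w$, replace $u,u',s$ by $\bar u,\varepsilon\bar u_x,0$. By (3.2), the error is $O(\omega(\varepsilon\delta+\rho)|w|^2)$. This bound also covers $\varepsilon S_t$ and the region $\chi\ne1$. The source term is at most $C_R\|w\|_q\|F\|_Y$. Thus
$$I_2\le-c\nu\mathcal J_R+\int\chi Xw\cdot w\,dx+2\mu\int\mathsf g\cdot w\,dx+C(\mathcal P+\mathcal L)+\mathfrak n,\qquad \mathsf g=\chi m\bar S\bar u_x .$$

Adding the three bounds and using Young's inequality,
$$\dot{\mathcal E}_0+c\mathcal D+c\nu\mathcal J_R\le\int\chi Xw\cdot w\,dx+2\mu\int\mathsf g\cdot w\,dx+C\nu\mathcal D+C(\mathcal P+\mathcal L)+\mathfrak n. \tag{4.3}$$

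### Step 3. Removing the off-diagonal part of $X$

Let $Q=-\frac12\chi\,\Theta_{\bar u}(X)$. It is antisymmetric and independent of $t$, with $|Q|\le C_R$ and $|Q_x|\le C_Rq$. For a constant $N=N(R)\ge1$, put
$$y=(N+\partial_x)^{-1}w,\qquad \hat y=(N-\partial_x)^{-1}(Q^Tw),\qquad \mathcal E_2=\langle Qy,w\rangle,$$
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(dx)$.

We have $\|y\|\le C\|w\|_{H^{-1}}$ and $\|y\|_{H^1}+\|\hat y\|_{H^1}\le C_R\|w\|$. The identity
$$Q^Tw=(Q^Ty)_x+(NQ^T-Q_x^T)y$$
and (2.3) give $\|\hat y\|\le C_R\|y\|_q$. Using (2.3) again,
$$\|y\|_q+\|\hat y\|_q\le C_R\|w\|_{H^{-1}}^{1/4}\|w\|^{3/4}. \tag{4.4}$$

From $w_t+\mathsf k_x=\mathsf h$ we get $y_t=-\mathsf k+(N+\partial_x)^{-1}(N\mathsf k+\mathsf h)$. Hence
$$\dot{\mathcal E}_2=2\langle Qw,\mathsf k\rangle+\langle N\mathsf k+\mathsf h,\hat y\rangle+\langle(Q_x-NQ)y,\mathsf k\rangle+\langle Qy,\mathsf h\rangle .$$
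By (3.5) and (4.4), the last three terms are negligible. The first equals $\int\chi\,\Theta_{\bar u}(X)\bar Aw\cdot w\,dx+\mathfrak n$. By (2.2) and (4.2),
$$\dot{\mathcal E}_2+\int\chi Xw\cdot w\,dx\le-2\gamma_1\langle\bar Sw,w\rangle+\mathfrak n. \tag{4.5}$$
We dropped $\chi$ on the right because $\int(1-\chi)|w|^2dx\le C\varepsilon\mathcal D$.

Finally, $|\langle\mathsf g,w\rangle|=|\langle N\mathsf g-\mathsf g_x,y\rangle|\le C_R\|y\|_q$. So the term containing $\mu$ in (4.3) is negligible.

### Step 4. Conclusion

Let $\mathcal E=\mathcal E_0+k_1\mathcal E_1+\mathcal E_2$. We choose the parameters in this order.

1. Take $k_1$ so large that $k_1$ times (4.1) absorbs the term $C\mathcal P$ in (4.3), and that $\mathcal E_0+k_1\mathcal E_1\ge c\|w\|_{H^1_\varepsilon}^2$. The latter is possible because $|K|\le C\omega$.
2. Take $\nu$ so small that $C(1+k_1)\nu\mathcal D$ is absorbed by $c\mathcal D$.
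3. Take $N(R)$ so large that $|\mathcal E_2|\le N^{-1}\|Q\|_{L^\infty}\|w\|^2$ is at most half the lower bound in item 1.

The first two choices do not depend on $R$. We obtain
$$\dot{\mathcal E}+2\gamma_1\langle\bar Sw,w\rangle+c(\mathcal D+\mathcal P+\mathcal J_R)\le C\mathcal L+\mathfrak n .$$
Since $\|w'\|^2\le\varepsilon\mathcal D$, we also have $\mathcal E=\langle\bar Sw,w\rangle+\mathfrak n$. Now use $\bar S\ge c$ and $\gamma_1>\gamma$, and take $\eta$ small in the definition of $\mathfrak n$. This proves Lemma 6. ∎

## 5. Proof of Theorem 1

### (a) Existence

Let $Z_2^0=Z_2\cap\ker\ell$. We claim that $L:Z_2^0\times\mathbb R\to Y_2$ has a uniformly bounded inverse.

An element of its kernel has $mw\in H^\infty$, by (2.6). It is a stationary solution in Proposition 5 with $\mathbf v=0$, so it vanishes.

Given $F\in C_c^\infty$, solve the linear problem with $\mathbf v=0$, zero datum and source $1_{[0,1]}(t)F$. By Proposition 5, the integral $\hat{\mathbf w}=\int_0^\infty\mathbf w\,dt$ converges and
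$$m\hat w\in H^1,\qquad L\hat{\mathbf w}=F,\qquad \|m\hat w\|_q+|\hat\mu|\le C\|F\|_{Y_2}.$$
Lemma 4 and the density of $C_c^\infty$ in $Y_2$ prove the claim.

By (2.5), there is a ball $\mathcal B\subset Z_2^0\times\mathbb R$ about $0$, of fixed radius, on which
$$|\mathbf v-\hat{\mathbf v}|_Z\le C\|\mathcal F(\mathbf v)-\mathcal F(\hat{\mathbf v})\|_{Y_2},\qquad |\mathbf w|_Z\le C\|d\mathcal F(\mathbf v)\mathbf w\|_{Y_2}\quad(w\in Z_2^0). \tag{5.1}$$
By (2.4), the map $\mathbf v\mapsto\mathbf v-L^{-1}\mathcal F(\mathbf v)$ is a contraction of $\mathcal B$. Its fixed point $\mathbf v_\varepsilon=(v_\varepsilon,s_\varepsilon)$ satisfies $|\mathbf v_\varepsilon|_Z\le C\varepsilon$.

With $y=B(u)u_x$, the profile $u=u_\varepsilon=u^a+v_\varepsilon$ solves the smooth system
$$u_x=\Xi^{-1}(g^I+y),\qquad \varepsilon y_x=\big((A-s_\varepsilon)u_x-g\big)^{II}. \tag{5.2}$$
Hence $mv_\varepsilon\in H^\infty$, and (2.7) gives $\|v_\varepsilon\|_{Z_\infty}\le C\varepsilon$.

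### (b) Stability

Put $v=\tilde u-u^a$ and $s=\dot\psi$. The problem becomes
$$v_t+\mathcal F(\mathbf v)=0,\qquad \ell(v)=0 .$$
The constraint amounts to the differential equation $\dot\psi=\ell(\mathcal F(v,0))/\ell(\tilde u_x)$. We have $\varepsilon\ell(\tilde u_x)=1+O(\|v\|_{L^\infty})$ and $\varepsilon|\ell(F)|\le C\|F\|_{Y_2}$. So $\psi$ is well defined and smooth while $v$ is small, and $|\mathbf v(0)-\mathbf v_\varepsilon|_Z\le C\mathcal I$.

Differentiating in time gives
$$v_{tt}=-d\mathcal F(\mathbf v)\mathbf v_t,\qquad \partial_tv_{tt}+d\mathcal F(\mathbf v)\mathbf v_{tt}=-d^2\mathcal F(\mathbf v)(\mathbf v_t,\mathbf v_t). \tag{5.3}$$
While $\mathbf v\in\mathcal B$, (5.1) and (2.3) give
$$|\mathbf v-\mathbf v_\varepsilon|_Z\le C\|v_t\|_{Y_2}\le C|\mathbf v_t|_Z\le C\|mv_{tt}\|_{H^1_\varepsilon}. \tag{5.4}$$
Moreover,
$$\|v_t\|_{L^\infty}+\|\mathcal F(\mathbf v)\|_{Y_\infty}\le C|\mathbf v_t|_Z. \tag{5.5}$$

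Let $\Upsilon(T)=\sup_{t\le T}e^{\alpha t}\|mv_{tt}\|_{H^1_\varepsilon}$. Suppose $\Upsilon(T)$ and $\varepsilon$ are below a fixed threshold. Then (5.4) keeps $\mathbf v$ in the interior of $\mathcal B$. By (5.5) and (2.7), $\mathbf v$ is a $\delta$-background.

Apply Proposition 5 to the second equation of (5.3). By (2.5) and (5.4), its source has $Y_2$ norm at most $Ce^{-2\alpha t}\Upsilon(T)^2$. Hence
$$\Upsilon(T)\le C\mathcal I+C\Upsilon(T)^2 .$$
For $\delta_*$ small, continuity gives $\Upsilon\le2C\mathcal I$ on the whole interval of existence. Estimates (5.4), (5.5) and (2.8) then give the stated bound. The continuation criterion shows that the solution is global.

### (c) Data supported away from the shock

On $|x|\ge x_0$ we have $q\le C(x_0)$. By (a), the first two derivatives of $u_\varepsilon$ are uniformly bounded there. Differentiating (5.2) then bounds $(\varepsilon\partial_x)^j\partial_x^2u_\varepsilon$ for each $j$.

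Since $v_0$ vanishes on the support of $\ell$, we have $s(0)=s_\varepsilon$ and $\dot s(0)=0$. Thus
$$v_t(0)=\mathcal F(v_\varepsilon,s_\varepsilon)-\mathcal F(v_\varepsilon+v_0,s_\varepsilon),\qquad v_{tt}(0)=-d\mathcal F(\mathbf v(0))(v_t(0),0),$$
and both vanish on $[-x_0,x_0]$.

Put $\|w\|_{k,l}=\sum_{i\le k,\,j\le l}\|m\,\partial_x^i(\varepsilon\partial_x)^jw\|$. Each of the two formulas costs at most one $\partial_x$ and one $\varepsilon\partial_x$. Leibniz' rule and $H^1\subset L^\infty$ give
$$\|v_{tt}(0)\|_{0,1}\le C(x_0)\|v_t(0)\|_{1,2}\le C(x_0)\|v_0\|_{2,3}.$$
Also $\|v_0\|_{Z_2}\le C(x_0)\|v_0\|_{2,0}$. Finally, interpolation gives $\|v_0\|_{2,3}\le C(\|mv_0\|_{H^2}+\varepsilon^3\|mv_0\|_{H^5})$.

### (d) The inviscid limit

By (c), part (b) applies for all small $\varepsilon$. Since $q\to1$ uniformly on $|x|\ge x_1$, the functions $\tilde u^\varepsilon$ are equi-Lipschitz there, with a limiting constant independent of $x_1$.

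Along a subsequence, $\tilde u^\varepsilon\to\tilde u^0$ locally uniformly on $\{x\ne0\}$, and $\psi^\varepsilon\to\psi^0$ in $C^1_{\rm loc}$. On each half-line, $\tilde u^0-\bar u$ is small and decays exponentially in $H^1\cap W^{1,\infty}$. As $\varepsilon B\tilde u^\varepsilon_x=O(\varepsilon+\rho)\to0$ in $L^1_{\rm loc}$, the limit is a weak solution of the inviscid system.

The limit is unique. Let $w$ be the difference of two such solutions in their shock frames, and let $\mu$ be the difference of their speeds. The Rankine–Hugoniot conditions and (V1) give
$$|\mu|+|w(0+)|+|w(0-)|\le C\big(|\Pi w(0+)|+|\Pi w(0-)|\big).$$
On each half-line use the symmetrizer $\sum_j\beta_jS_j$, with $\beta_j=1$ on outgoing modes and $\beta_j$ a large constant on incoming modes. The boundary terms are then at most $-|\mu|^2$. The interior terms are $O(\|w\|^2+|\mu|\|w\|)$. Gronwall's lemma gives $w=0$ and $\mu=0$. Hence the whole family converges.

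On a bounded time interval, apply the $L^2$ energy estimate with symmetrizer $S_0(\tilde u^0)$ to $\tilde u^\varepsilon-\tilde u^0$, cut off to $|x|\ge1$. The initial difference, the cutoff terms and the difference of speeds tend to $0$. The viscous term is $O(\varepsilon)$ after one integration by parts. With the local convergence and the $L^\infty$ bound, this gives convergence in $L^2(\mathbb R)$. The $H^1$ bounds upgrade it to $L^\infty(|x|\ge x_1)$.

For $t\ge T$, the solutions $\tilde u^\varepsilon$ and $\tilde u^0$ are within $Ce^{-\alpha T}$ of $u_\varepsilon$ and $\bar u$, and $u_\varepsilon\to\bar u$ in these norms. The functions $\psi^\varepsilon-s_\varepsilon t$ and $\psi^0$ vary by at most $Ce^{-\alpha T}$ after time $T$. So the convergence is uniform in $t\geq 0$. ∎

## 6. Applications

### 6.1 Proof of Theorem 2

The inviscid part follows the reduction to a Sturm–Liouville pencil in [SYZ]. The layer part uses the effective velocity, as in [VY]. Notation in this section is local.

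**The wave.** Since $\tau(1+\tau)<\mathrm F<2$, we have $\tau<1$. Put
$$c=\frac{1+\tau+\tau^2}{1+\tau},\qquad j=\frac{\tau^2}{1+\tau}.$$
In the frame of speed $c$, with $J=h(\mathrm v-c)$, system (1.2) has the form (1.1) with
$$f=\Big(J,\ \frac{J^2}h+\frac{h^2}{2\mathrm F^2}\Big),\qquad g=(0,r),\quad r=h-\Big(c+\frac Jh\Big)^2,\qquad B\xi=\Big(0,\ \xi_2-\frac Jh\xi_1\Big).$$
We work near $\{J=-j,\ \tau^2\le h\le1\}$, where $\mathrm v\ge\tau>0$. On this set put
$$e=\frac jh,\qquad P=\frac{j^2}h+\frac{h^2}{2\mathrm F^2},\qquad p=\frac{dP}{dh}=\frac h{\mathrm F^2}-e^2 .$$
There $r=h^{-2}(h-1)(h-\tau^2)(h-j^2/\tau^2)$, which is negative on $(\tau^2,1)$.

The function $P$ is strictly convex, and $p(\tau^2)<0$ because $\tau(1+\tau)<\mathrm F$. Also $P(1)>P(\tau^2)$, because $(1+\tau^2)(1+\tau)^2\ge8\tau^2>2\mathrm F^2\tau^2$. So there is a unique $H_*\in(\tau^2,1)$ with $P(H_*)=P(\tau^2)$, and $p>0$ on $[H_*,1]$.

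The wave is $\bar u=(H,-j)$. For $x>0$, $H=\tau^2$. For $x<0$, $pH_x=r$ with $H(0-)=H_*$, and $H\to1$ exponentially at $-\infty$. The layer solves $J=-j$ and $jh'/h=P(h)-P(H_*)$. It decreases from $H_*$ to $\tau^2$.

**(H1)–(H3) and (V1).** The entropy $J^2/(2h)+h^2/(2\mathrm F^2)$ gives $S_0\xi\cdot B\xi=|B\xi|^2/h$. The kernel of $B$ is spanned by $\xi=(1,-e)$, for which $S_0A\xi\cdot\xi=-e/\mathrm F^2<0$.

The eigenvalues are $a_{1,2}=-e\mp\sqrt h/\mathrm F$. The eigenvectors $(1,a_i)$ are not in $\ker B$. Since $a_1a_2=-p$, we have $a_1<0<a_2$ for $x<0$ and $a_1<a_2<0$ for $x>0$. The only outgoing eigenvector is $(1,a_1)$ on the left. It is independent of the jump $(-\Delta,0)$, where $\Delta=H_*-\tau^2$.

**(I1).** At an end state, modes $e^{\lambda t+kx}$ satisfy
$$(\lambda+a_1k)(\lambda+a_2k)+\frac2{\sqrt h}(\lambda+a_*k)=0,\qquad a_*=\frac{\sqrt h}2-e. \tag{6.1}$$
The condition $\mathrm F<2$ means $a_1<a_*<a_2$. This has three consequences.

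- For imaginary $k\ne0$ there is no imaginary root $\lambda$.
- For large $k$ the roots are $-a_ik-d_i+O(1/k)$, with $d_i>0$.
- For small $k$ the roots are $-2/\sqrt h+O(k)$ and $-a_*k+d_*k^2+O(k^3)$, with $d_*>0$.

Hence, on the line $k=i\xi-\kappa$, the real parts of the roots have a negative upper bound when $\kappa$ is small and $a_*\kappa<0$. At $-\infty$, $a_*=\frac12-j>0$. At $+\infty$, $a_*=\frac\tau2-\frac1{1+\tau}<0$. So (I1) holds for small $\kappa_0$, and also $mb\in L^2$.

**(I2).** Let $\operatorname{Re}\lambda\ge0$. By (I1), the roots $k$ of (6.1) never cross the line $\operatorname{Re}k=-\kappa(\pm\infty)$. For large $\lambda$ they are close to $-\lambda/a_i$. At $+\infty$ both therefore lie to the right of the line, so $w=0$ for $x>0$. At $-\infty$ they satisfy $\operatorname{Re}k_-<\kappa_0<\operatorname{Re}k_+$.

For $x<0$ the equations are
$$\lambda w_1+\partial_xw_2=\mu H_x,\qquad \lambda w_2+(pw_1-2ew_2)_x=r_hw_1+r_Jw_2,$$
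with $w_2=\mu\Delta$ and $pw_1=2ew_2$ at $0-$.

If $\lambda=0$, then $w_2=\mu(H-1)$. The first boundary condition gives $\mu=0$. So $w(0-)=0$, and $w=0$.

If $\lambda\ne0$, eliminate $w_1$ using $(pH_x)_x=r_hH_x$, and set $\varphi=w_2\exp(\lambda\int_0^xe/p)$. Then
$$\Big(\frac{p\varphi_x}{|r|}\Big)_x=\frac{\lambda^2(1+e^2/p)+\lambda D}{|r|}\,\varphi,\qquad p\varphi_x=\Big(\frac r\Delta-\lambda e\Big)\varphi\ \text{ at }0-, \tag{6.2}$$
where
$$D=-r_J-e_x-\frac{er_h}p=\frac{\mathrm v}p\Big(\frac2{\mathrm F^2}-\frac{e\mathrm v}H\Big).$$

We claim that $D>0$. Put $\vartheta=\tau^2/H$. The relation $P(H_*)=P(\tau^2)$ and $H\ge H_*$ give
$$\frac2{\mathrm F^2}=\frac{4j^2}{\tau^2H_*(H_*+\tau^2)}\ge\frac{j}{(1+\tau)H^2}\cdot\frac4{1+\vartheta}.$$
On the other hand,
$$\frac{e\mathrm v}H=\frac{j\,(1+\tau+\tau^2-\vartheta)}{(1+\tau)H^2}<\frac{j\,(3-\vartheta)}{(1+\tau)H^2}.$$
Since $(3-\vartheta)(1+\vartheta)\le4$, the claim follows.

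The function $w-\mu\bar u_x/\lambda$ solves the homogeneous system and lies in $m^{-1}L^2(\mathbb R_-)$. So it is $O(e^{x\operatorname{Re}k_+})$. At $-\infty$ we have $k_++k_-=(r_h-2\lambda e)/p$, and $|r|$ is comparable to $e^{xr_h/p}$. As $\operatorname{Re}k_+>\operatorname{Re}k_-$, the quantity $(|\varphi|^2+|\varphi_x|^2)/|r|$ decays exponentially.

We may thus multiply (6.2) by $\bar\varphi$ and integrate over $x<0$:
$$\lambda^2\int\frac{1+e^2/p}{|r|}|\varphi|^2+\lambda\Big(\int\frac D{|r|}|\varphi|^2+\frac{e|\varphi|^2}{|r|}(0-)\Big)+\int\frac p{|r|}|\varphi_x|^2+\frac{|\varphi(0-)|^2}\Delta=0 .$$
If $\varphi\ne0$, this quadratic has positive coefficients, which forces $\operatorname{Re}\lambda<0$. So $\varphi=0$, and then $\mu=0$ and $w=0$.

**(V2).** Along the layer the eigenvalue problem is
$$\Lambda W_1+W_2'=0,\qquad \Lambda W_2+\Big(pW_1-2eW_2-h\Big(\frac{W_2+eW_1}h\Big)'+e'W_1\Big)'=0 .$$
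Its $H^1$ solutions lie in $H^\infty$. If $\Lambda=0$, then $W_2=0$ and $W_1$ solves a scalar first-order equation. So $W\in\mathbb CU'$.

If $\Lambda\ne0$, put
$$\zeta=\frac{W_2}{\Lambda h},\qquad \partial=\frac1h\frac d{dz},\qquad \mathsf D=\Lambda-j\partial,\qquad \mathsf c=\frac{h^3}{\mathrm F^2}.$$
Using $W_1=-(h\zeta)'$ and $(jh'/h)'=ph'$, the second equation becomes
$$\mathsf D\,\mathsf u=\partial(\mathsf c\,\partial\zeta),\qquad \mathsf u:=\mathsf D\zeta-\partial(h^2\partial\zeta).$$
So $\varphi=(j\mathsf u+\mathsf c\,\partial\zeta)/\Lambda$ satisfies
$$\mathsf D\zeta-\partial(h^2\partial\zeta)=\partial\varphi,\qquad \mathsf D\varphi=\mathsf c\,\partial\zeta .$$
Pair these equations with $\zeta$ and $\varphi/\mathsf c$ in $L^2(h\,dz)$, and add the real parts:
$$\int\Big(\operatorname{Re}\Lambda\,\big(|\zeta|^2+\mathsf c^{-1}|\varphi|^2\big)+h^2|\partial\zeta|^2+\frac j2\,\partial(\mathsf c^{-1})\,|\varphi|^2\Big)h\,dz=0 .$$
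Since $h$ decreases, $\partial(\mathsf c^{-1})>0$. Thus $\operatorname{Re}\Lambda\ge0$ forces $\zeta=0$, and $W=0$. ∎

### 6.2 Proof of Corollary 3

The strict Oleinik conditions assumed in [BR] give the layer and make both characteristics incoming. Hypotheses (H1)–(H3), (V1) and (I1) are immediate. In (I2), every nonzero solution on a half-line grows exponentially. So $w=0$, and then $\mu=0$.

For (V2), the case $\Lambda=0$ reduces to a first-order equation. If $\Lambda\ne0$, then $W=\zeta'$ with $\zeta\in H^\infty$ and $\Lambda\zeta+A\zeta'-(B\zeta')'=0$. Hence
$$\big(B(|\zeta|^2)'\big)'-A(|\zeta|^2)'=2\operatorname{Re}\Lambda\,|\zeta|^2+2B|\zeta'|^2\ge0 .$$
Since $\zeta$ vanishes at infinity, the maximum principle gives $\zeta=0$. ∎
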